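\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rL}{\mathbf L}
\newcommand{\dP}{\mathbb P}
\newcommand{\dU}{\mathbb U}
\newcommand{\dW}{\mathbb W}
\newcommand{\plo}{\dP^{<\omega}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\stem}{\operatorname{stem}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\we}{{}^\frown}
\newcommand{\cov}[1]{[\![#1]\!]}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}

\title{A countable $\Pi^1_2$ set without definable elements:\\
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Kanovei--Lyubetsky theorem that, in the
extension of $\rL$ by the finite-support product of $\omega$ copies of
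Jensen's forcing, the Jensen reals form a non-empty countable $\Pi^1_2$
set with no ordinal-definable member. The main step is a reduction of the
infinite product to its finite subproducts by the pigeonhole principle
and K\"onig's lemma.
\end{abstract}

\section{Introduction}

Every member of a finite ordinal-definable (OD) set of reals is OD, since
it is determined by its position in the set. Whether this extends to
countable sets was asked on MathOverflow in 2010. Enayat \cite{ena}
suggested that a counterexample should appear after forcing with $\plo$,
the finite-support product of $\omega$ copies of the forcing $\dP$ with
which Jensen \cite{jen} added a non-constructible $\Pi^1_2$ singleton.
Kanovei and Lyubetsky confirmed this.

\begin{theorem}[Kanovei and Lyubetsky \cite{kl}]\label{mt}
Let $\dP\in\rL$ be Jensen's forcing and let $G$ be $\plo$-generic over
$\rL$. In $\rL[G]$, the reals $\dP$-generic over $\rL$ form a countably
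infinite lightface $\Pi^1_2$ set, no member of which is OD.
\end{theorem}

The complexity cannot be lowered to $\Sigma^1_2$, by the basis theorem for
that class. A different forcing makes the counterexample a single
$\mathsf E_0$-class \cite{kle}. Jensen's forcing exists in several close
versions. Our proof applies to every forcing that satisfies
Definition~\ref{jseq}, including the one used in \cite{kl}.

The difficulty is to show that the product adds no $\dP$-generic reals
besides its coordinates $x_k$. The original proof and the later one by
Friedman, Gitman and Kanovei \cite{fgk} do this in the same way. Each
stage of the construction of $\dP$ is made generic, for an auxiliary
forcing of finite splitting systems, over a countable model of a fragment
of ZFC. One density argument shows that such a stage preserves pre-dense
sets of the product. A harder one shows that it diagonalizes against each
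$\plo$-name for a real other than the $x_k$
(\cite[Theorem 5.3]{kl}, \cite[Theorem 3.1]{fgk}). Finally, a given name is
reflected to a suitable stage.

We show that no diagonalization against names is needed. It is enough to
know that finitely many distinct $\dP$-generic reals are always mutually
generic. Indeed, any $\dP$-generic real in $\rL[G]$ lies in a closed set of
$\dP$-generic reals that is coded in some $\rL[x_0,\dots,x_{n-1}]$, and
mutual genericity leaves only $x_0,\dots,x_{n-1}$ as possible points of
this set (Lemma~\ref{only}). So the auxiliary forcing can be dropped as
well. The construction needs one plain splitting argument, and the
preservation of pre-dense sets follows from it by Baire category.

This reduction is the new point, and the other ingredients are known.
The recursion and the condensation argument of Section~\ref{jfor} are
Jensen's, in the arrangement of \cite{kl}. Deriving uniqueness from the
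mutual genericity of two Jensen reals belongs to the classical treatment,
see \cite[Chapter 28]{jech}. Lemma~\ref{split} is a variant of Mycielski's
construction of independent perfect sets \cite{myc}. Applying the
pigeonhole principle to supports is familiar from preservation proofs for
finite-support iterations, as in \cite{bd}.

We assume the basic theory of forcing and of $\rL$, Mostowski's theorem
that $\Pi^1_1$ statements are absolute for transitive models, and the fact
that a set of reals is $\Pi^1_2$ iff it is $\Pi_1$ over $\HC$, the
hereditarily countable sets \cite[Chapters 13--15, 25]{jech}. No result
about Jensen's forcing is assumed.

\section{Perfect trees and product forcing}

Reals are points of $2^\omega$, trees are subtrees of $2^{<\omega}$, and
$\Lambda$ is the empty string. We write $[T]$ for the set of branches of
$T$, computed in the model at hand. For $s\in T$, the \emph{portion}
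$T\res s$ consists of the strings in $T$ comparable with $s$. The first
splitting node of a perfect tree $T$ is $\stem T$.

A \emph{perfect-tree forcing} is a set $\dP$ of perfect trees, ordered by
inclusion, which contains $2^{<\omega}$ and all portions of its members.
The powers $\dP^n$, $n\ge1$, are ordered coordinatewise, and $\dP^1=\dP$.
Padding tuples with copies of $2^{<\omega}$, we regard the finite-support
product as $\plo=\bigcup_n\dP^n$. For $\tau\in\dP^n$ and $D\subseteq\dP^n$,
put
\[
[\tau]=[\tau(0)]\times\dots\times[\tau(n-1)],\qquad
\cov D=\bigcup_{\tau\in D}[\tau].
\]
A tuple $\vec a$ of $n$ reals is \emph{$\dP^n$-generic} over a model if
$G_{\vec a}=\{\tau\in\dP^n:\vec a\in[\tau]\}$ is a generic filter over it.
We recall a standard criterion.

\begin{lemma}\label{crit}
Let $\dP\in\rL$ be a perfect-tree forcing. A tuple $\vec a$ is
$\dP^n$-generic over $\rL$ iff $\vec a\in\cov D$ for every pre-dense
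$D\subseteq\dP^n$ in $\rL$. Every $\dP^n$-generic filter over $\rL$ has
the form $G_{\vec a}$.
\end{lemma}

\begin{proof}
Let $E_\tau$ be the set of all $\sigma$ such that either $\sigma\le\tau$ or
$\stem\sigma(i)\notin\tau(i)$ for some $i$. Passing to portions shows that
$E_\tau$ is open dense. Suppose that $G_{\vec a}$ meets all pre-dense sets
in $\rL$. If $\tau,\tau'\in G_{\vec a}$, then any
$\sigma\in G_{\vec a}\cap E_\tau\cap E_{\tau'}$ is below both, so
$G_{\vec a}$ is a generic filter. The converse is clear. Finally, the stems
of the conditions in a generic filter $H$ converge to a tuple $\vec a$ with
$H\subseteq G_{\vec a}$, and equality holds since $H$ meets each $E_\tau$.
\end{proof}

\section{Sealing a perfect-tree forcing}

In this section $\dP$ is a countable perfect-tree forcing and $M$ is an
arbitrary countable set.

\begin{definition}\label{seal}
A countable set $\dU$ of perfect trees, closed under portions,
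\emph{seals $\dP$ over $M$} if
\begin{enumerate}
\item[(1)] every tree in $\dP$ has a subtree in $\dU$;
\item[(2)] whenever $D\in M$ is a pre-dense subset of some $\dP^n$ and
$a_0,\dots,a_{n-1}\in\cov\dU$ are pairwise distinct, we have
$\ang{a_0,\dots,a_{n-1}}\in\cov D$.
\end{enumerate}
\end{definition}

Clause (2) is $\Pi^1_1$ in codes for $\dP$, $M$ and $\dU$. It therefore
remains true in generic extensions.

\begin{lemma}\label{split}
There is a set $\dU$ that seals $\dP$ over $M$.
\end{lemma}

\begin{proof}
Let $D_m\subseteq\dP^{n_m}$, $m<\omega$, list $\dP$ itself and all the sets
$D$ in (2), each infinitely often. We choose trees $T^k_s\in\dP$, for
$k<\omega$ and $s\in2^{<\omega}$, so that
\begin{enumerate}
\item[(a)] $\{T^k_\Lambda:k<\omega\}=\dP$;
\item[(b)] $T^k_{s\we i}\subseteq T^k_s\res((\stem T^k_s)\we i)$ for $i=0,1$;
\item[(c)] if $\ang{k_i,s_i}$, $i<n_m$, are distinct pairs in
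$\{0,\dots,m\}\times2^{m+1}$, then $\ang{T^{k_i}_{s_i}}_{i<n_m}$ is below a
member of $D_m$.
\end{enumerate}
To pass from strings of length $m$ to those of length $m+1$, start with
equality in (b). Then take in turn the finitely many tuples of pairs in
(c). Each names a condition in $\dP^{n_m}$, and we replace its trees by
those of a common extension with a member of $D_m$. This makes sense
because the pairs are distinct, and later replacements do not undo it.

For $b\in2^\omega$, let $f_k(b)$ be the only point of
$\bigcap_m[T^k_{b\res m}]$. By (b), $f_k$ is continuous and injective, so
its range is $[U_k]$ for a perfect tree $U_k\subseteq T^k_\Lambda$. Let
$\dU$ consist of all portions of the trees $U_k$. Then (1) holds by (a).

To check (2), write $a_i=f_{k_i}(b_i)$. The pairs $\ang{k_i,b_i}$ are
distinct. Choose $m\ge\max_ik_i$ with $D_m=D$, so large that the pairs
$\ang{k_i,b_i\res(m+1)}$ are distinct. Then (c) gives
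$\ang{a_0,\dots,a_{n-1}}\in\cov D$.
\end{proof}

\begin{lemma}\label{pres}
If $\dU$ seals $\dP$ over $M$ and $D\in M$ is pre-dense in $\dP^n$, then
$D$ is pre-dense in $(\dP\cup\dU)^n$.
\end{lemma}

\begin{proof}
Let $\sigma\in(\dP\cup\dU)^n$. Using (1) and then passing to portions, we
may assume that $\sigma\in\dU^n$ and that the sets $[\sigma(i)]$ are
pairwise disjoint. By (2), the countably many closed sets $[\tau]$,
$\tau\in D$, cover $[\sigma]$. By the Baire category theorem one of them
includes $[\sigma']$, where $\sigma'$ is a tuple of portions of the trees
$\sigma(i)$. Thus $\sigma'$ extends both $\sigma$ and a member of $D$.
\end{proof}

\section{Jensen's forcing}\label{jfor}

The constructions of this section take place in $\rL$.

\begin{definition}[in $\rL$]\label{jseq}
Let $\dU_0$ be the set of trees of non-empty clopen sets, and
$M_0=\varnothing$. A sequence $\ang{\dU_\xi,M_\xi}_{\xi<\omega_1}$ that
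starts with this pair is a \emph{Jensen sequence} if, with
$\dP_\xi=\bigcup_{\eta<\xi}\dU_\eta$,
\begin{enumerate}
\item[(3)] for $\xi>0$, $M_\xi$ is a countable level $\rL_\mu$ containing
an injection $\xi\to\omega$, and $M_\eta\subseteq M_\xi$ and
$\dU_\eta\in M_\xi$ for all $\eta<\xi$;
\item[(4)] for $\xi>0$, $\dU_\xi$ seals $\dP_\xi$ over $M_\xi$;
\item[(5)] the map $\xi\mapsto\dU_\xi$ is $\Sigma_1$ over
$\rL_{\omega_1}$ without parameters.
\end{enumerate}
The associated \emph{Jensen forcing} is
$\dP=\dP_{\omega_1}=\bigcup_{\xi<\omega_1}\dU_\xi$.
\end{definition}

\begin{lemma}[in $\rL$]\label{exist}
Jensen sequences exist.
\end{lemma}

\begin{proof}
At step $\xi>0$, take the $<_\rL$-least pair $\ang{\dU_\xi,M_\xi}$
satisfying (3) and (4). There is one, by $\HC=\rL_{\omega_1}$ and
Lemma~\ref{split}. Conditions (3) and (4) are $\Delta_1$ over
$\rL_{\omega_1}$ in the pair and the preceding part of the sequence, since
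the only quantifier over reals occurs in the $\Pi^1_1$ clause (2). The map
sending a set to the set of its $<_\rL$-predecessors is $\Sigma_1$ over
$\rL_{\omega_1}$. So this is a $\Sigma_1$ recursion, and (5) holds.
\end{proof}

\begin{remark}
The sequence of \cite[Definition 6.1]{kl} is also a Jensen sequence.
There $M_\xi$ is the least level that models a fixed fragment of ZFC,
contains $\ang{\dU_\eta}_{\eta<\xi}$, and sees $\xi$ and each $\dU_\eta$ as
countable. This gives (3). The set $\dU_\xi$ arises as in
Lemma~\ref{split} from a system satisfying (b), namely the union of the
$<_\rL$-least $M_\xi$-generic chain of finite systems. So (5) holds as
above, and genericity gives (a). For each pre-dense $D\in M_\xi$ and each
$m$, genericity also gives $h>m$ such that (c) holds with $D$ for $D_m$ and
$2^h$ for $2^{m+1}$: any finite system can be lengthened, and its new top
layer shrunk as in that lemma. This suffices for our verification of (2).
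\end{remark}

From now on we fix a Jensen sequence and its forcing $\dP$, and write
$F_\xi=\cov{\dU_\xi}$.

\begin{lemma}[in $\rL$]\label{stay}
If $D\in M_\xi$ is pre-dense in $\dP_\xi^n$, then it is pre-dense in
$\dP_\lambda^n$ whenever $\xi\le\lambda\le\omega_1$.
\end{lemma}

\begin{proof}
Use induction on $\lambda$. Lemma~\ref{pres} gives the step from $\lambda$
to $\lambda+1$, as $D\in M_\lambda$. At a limit, every condition belongs to
an earlier stage.
\end{proof}

\begin{corollary}\label{decr}
Each $\dU_\xi$ is pre-dense in $\dP$. If $\xi<\lambda<\omega_1^\rL$, then
$F_\lambda\subseteq F_\xi$ in $\rL$ and in all its generic extensions.
\end{corollary}

\begin{proof}
The set $\dU_\xi\in M_{\xi+1}$ is dense in $\dP_{\xi+1}$, hence pre-dense
in $\dP$ and in $\dP_\lambda$. As it belongs to $M_\lambda$, clause (2)
for $\dU_\lambda$, with $n=1$, gives the inclusion.
\end{proof}

\begin{lemma}[in $\rL$]\label{refl}
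If $D$ is pre-dense in $\dP^n$, then for some $\xi<\omega_1$ the set
$D\cap\dP_\xi^n$ belongs to $M_\xi$ and is pre-dense in $\dP_\xi^n$.
\end{lemma}

\begin{proof}
Take a countable $N\prec\rL_{\omega_2}$ containing $D$ and the Jensen
sequence, and let $\xi=N\cap\omega_1$. Then $N\cap\dP=\dP_\xi$, so by
elementarity $D\cap N=D\cap\dP_\xi^n$ is pre-dense in $\dP_\xi^n$. By
condensation, $N$ collapses onto some $\rL_\gamma$. The collapse sends $D$
to $D\cap N$ and $\omega_1$ to $\xi$. The level $M_\xi$ contains an
injection $\xi\to\omega$ and the level $\rL_\gamma$ does not. Hence
$D\cap N\in\rL_\gamma\subseteq M_\xi$.
\end{proof}

\begin{corollary}[in $\rL$]\label{ccc}
$\plo$ is CCC.
\end{corollary}

\begin{proof}
By Lemmas~\ref{refl} and~\ref{stay}, a maximal antichain of $\dP^n$ has a
countable pre-dense subset, and so equals it. An uncountable antichain of
$\plo$ would have an uncountable part in some $\dP^n$.
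\end{proof}

\section{Finitely many generic reals}

In any generic extension of $\rL$, put
$X=\bigcap_{\xi<\omega_1^\rL}F_\xi$.

\begin{lemma}\label{fin}
$X$ is the set of all reals $\dP$-generic over $\rL$. If
$a_0,\dots,a_{n-1}\in X$ are pairwise distinct, then
$\vec a=\ang{a_0,\dots,a_{n-1}}$ is $\dP^n$-generic over $\rL$, and
\[
X\cap\rL[\vec a]=\{a_0,\dots,a_{n-1}\}.
\]
\end{lemma}

\begin{proof}
Given a pre-dense $D\subseteq\dP^n$ in $\rL$, take $\xi$ from
Lemma~\ref{refl}. All $a_i$ lie in $F_\xi$, so
$\vec a\in\cov{D\cap\dP_\xi^n}$ by (2). Thus $\vec a$ is generic by
Lemma~\ref{crit}. In particular all members of $X$ are $\dP$-generic.
Conversely, $\dP$-generic reals lie in $X$ because each $\dU_\xi$ is
pre-dense.

If $z\in X$ differs from all $a_i$, then $\ang{a_0,\dots,a_{n-1},z}$ is
$\dP^{n+1}$-generic over $\rL$. By the product forcing theorem, $z$ is
$\dP$-generic over $\rL[\vec a]$. Its filter misses the dense set
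$\{T\in\dP:z\notin[T]\}$, and hence $z\notin\rL[\vec a]$.
\end{proof}

\section{The model}

Let $G$ be $\plo$-generic over $\rL$. We work in $\rL[G]$, where
$\omega_1=\omega_1^\rL$ by Corollary~\ref{ccc}. The real $x_k$ added by the
$k$th factor belongs to $X$, and the $x_k$ are pairwise distinct by
density. By Lemma~\ref{crit},
\[
G\cap\dP^n=G_{\ang{x_0,\dots,x_{n-1}}}\in\rL[x_0,\dots,x_{n-1}].
\]

\begin{lemma}\label{only}
$X=\{x_k:k<\omega\}$.
\end{lemma}

\begin{proof}
Let $y\in X$, and let $\dot y\in\rL$ be a $\plo$-name for $y$. Put
\[
\dW_n=\{U\in\dP:\text{some }\tau\in G\cap\dP^n
\text{ forces }\dot y\in[U]\text{ in }\plo\}.
\]
The forcing relation is definable in $\rL$, so
$\dW_n\in\rL[x_0,\dots,x_{n-1}]$.

For each $\xi<\omega_1$, the real $y$ is a branch of some $U\in\dU_\xi$, and
a condition in $G$ forces this. So each $\dU_\xi$ meets some $\dW_n$. Fix
$n$ such that $\dW_n$ meets $\dU_\xi$ for uncountably many $\xi$, and
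consider the tree
\[
S=\bigcap\dW_n\in\rL[x_0,\dots,x_{n-1}].
\]
Clearly $y\in[S]$. Moreover $[S]\subseteq F_\xi$ for uncountably many
$\xi$. Since the sets $F_\xi$ decrease, $[S]\subseteq X$.

Suppose that $y\notin\{x_0,\dots,x_{n-1}\}$. Choose a string $s\subset y$
which none of $x_0,\dots,x_{n-1}$ extends. The tree $S\res s$ is infinite,
so by K\"onig's lemma it has a branch $z$ in $\rL[x_0,\dots,x_{n-1}]$. Then
$z\in X$ and $z\notin\{x_0,\dots,x_{n-1}\}$, contrary to Lemma~\ref{fin}.
\end{proof}

\begin{lemma}\label{def}
$X$ is $\Pi^1_2$.
\end{lemma}

\begin{proof}
The relation $\dU=\dU_\xi$ is $\Sigma_1$ over $\HC$, since it says that the
$\Sigma_1$ formula of (5) holds in some countable level of $\rL$. Now
$x\in X$ iff
\[
\forall\xi\,\forall\dU\,
\bigl(\dU=\dU_\xi\ \Rightarrow\ \exists U\in\dU\;(x\in[U])\bigr).
\]
Thus $X$ is $\Pi_1$ over $\HC$ without parameters, that is, $\Pi^1_2$.
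\end{proof}

\begin{lemma}\label{sym}
No $x_k$ is OD.
\end{lemma}

\begin{proof}
Otherwise some $\tau\in G\cap\dP^n$, with $n>k$, forces that the $k$th
generic real is the only solution of a certain formula with ordinal
parameters. By density there is $\ell\ge n$ with $x_\ell\in[\tau(k)]$.
Exchanging the coordinates $k$ and $\ell$ turns $G$ into a generic filter
$G'$ with $\rL[G']=\rL[G]$. The first $n$ reals of $G'$ form a tuple in
$[\tau]$, so $\tau\in G'$. Hence $x_\ell$ solves the same formula in the
same model, although $x_\ell\ne x_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt}]
In $\rL[G]$, the set of reals $\dP$-generic over $\rL$ is $X$, by
Lemma~\ref{fin}. It is countably infinite by Lemma~\ref{only} and $\Pi^1_2$
by Lemma~\ref{def}. By Lemmas~\ref{only} and~\ref{sym}, none of its members
is OD.
\end{proof}

{\small
\begin{thebibliography}{9}

\bibitem{bd}
J.~E. Baumgartner and P.~Dordal,
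Adjoining dominating functions,
\emph{J. Symbolic Logic} 50 (1985), 94--101.

\bibitem{ena}
A.~Enayat, Ordinal definable numbers, FOM list, July 23, 2010,\\
\texttt{https://cs.nyu.edu/pipermail/fom/2010-July/014944.html}.

\bibitem{fgk}
S.-D. Friedman, V.~Gitman and V.~Kanovei,
A model of second-order arithmetic satisfying AC but not DC,
\emph{J. Math. Log.} 19 (2019); arXiv:1808.04732.

\bibitem{jech}
T.~Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{jen}
R.~Jensen, Definable sets of minimal degree, in
\emph{Mathematical Logic and Foundations of Set Theory}
(Y.~Bar-Hillel, ed.), North-Holland, 1970, 122--128.

\bibitem{kl}
V.~Kanovei and V.~Lyubetsky,
A countable definable set of reals containing no definable elements,
arXiv:1408.3901. Journal version: \emph{Mat. Zametki} 102:3 (2017),
369--382. Statement numbers refer to the revised arXiv version.

\bibitem{kle}
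V.~Kanovei and V.~Lyubetsky,
A definable $\mathsf E_0$-class containing no definable elements,
\emph{Arch. Math. Logic} 54 (2015), 711--723; arXiv:1408.6642.

\bibitem{myc}
J.~Mycielski, Independent sets in topological algebras,
\emph{Fund. Math.} 55 (1964), 139--147.

\end{thebibliography}
}

\end{document}
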